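\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\av}{\mathbf{a}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Rr}{\mathscr{R}}
\newcommand{\Rcf}{\Rr_{\mathrm{CF}}}
\newcommand{\Rl}{\Rr_{\mathrm{LMAC}}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\E}{\mathsf{E}}

\begin{document}

\title{A Counting Proof of the Optimal Rates for Linear Computation with Random Homologous Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
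The computation of a linear combination of codewords over a two-sender multiple access channel is revisited. Sen, Lim, and Kim determined the rate region of random homologous codes under optimal decoding when the combination is \emph{natural}, that is, has the least conditional entropy given the channel output. A short, self-contained proof of their theorem is given. The law of the generator matrix and the transmitted codewords is compared once with a law under which the codewords are i.i.d.\ and independent of the matrix. Achievability and the converse then follow from the same first-moment count of competing codewords, without a separate Markov lemma, Fano's inequality, or single-letterization. The count also gives a strong converse and determines the region for every linear combination, natural or not.
\end{abstract}

\section{Introduction}

Suppose that two senders share a multiple access channel (MAC) and that the receiver needs only a linear combination of what they send. It can decode both messages and combine them afterwards, but this is often wasteful. K\"orner and Marton~\cite{KM} showed in source coding that a sum can be cheaper to convey when both encoders use one linear code. Nazer and Gastpar~\cite{NG07,NG11} carried this idea to channels, where it became the compute--forward strategy.

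The symbols of a random linear code are uniform, which need not suit the channel. Nested coset codes~\cite{Miyake,PPsum} remove this restriction by giving each message a coset and transmitting a member of the desired type. Lim, Feng, Pastore, Nazer, and Gastpar~\cite{Lim1,Lim2} found the rates that joint typicality decoding guarantees when such codes share a generator matrix. Codes of this kind are called \emph{homologous}~\cite{SK}. Sen, Lim, and Kim~\cite[Theorem~1]{SLK} then proved that, for a natural linear combination, no decoder does better on the random ensemble.

Their proof, the only one known to us, is long. The achievability half imports two coding theorems of Lim et al., which rest on Markov and packing lemmas tailored to nested linear codes. The converse half uses the Markov lemma again, together with Fano's inequality, a permutation argument for the law of each codeword symbol, two single-letterizations, and an entropy estimate through list decoding. Much of this effort has one cause: shaping makes the transmitted codewords depend on the generator matrix, and hence on each other and on their competitors.

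We deal with this dependence only once. Our proof rests on two observations. First, because of the dithers, no typical pair of codewords is much more likely, even given the generator matrix, than it would be for an i.i.d.\ source. Competing codewords can therefore be counted as if the matrix were independent of the transmission. When the count is zero, the inner bound follows. Second, the same count limits the number of typical message pairs for which \emph{any} decoder can be right at a given channel output. Multiplying by the number of likely outputs gives the outer bound. Only elementary properties of typical sequences are quoted without proof.

Several ingredients come from earlier work. The price that we pay for ignoring the shaping step is the factor that appears, through~\cite[Lemma~11]{Lim1}, inside individual error terms in~\cite{Lim1,SK,SLK}. The second-moment covering argument, and joint typicality of the selected words when the shaping rates are not too large, go back to Padakandla and Pradhan~\cite{PPstate}. Comparing a channel code with a hashed i.i.d.\ source is the viewpoint of Muramatsu and Miyake~\cite{MM} and of Yassaee, Aref, and Gohari~\cite{YAG}. Sorting competitors by rank is due to Lim et al.~\cite{Lim1,Lim2}. The short list in the converse is due to Bandemer, El Gamal, and Kim~\cite{BEK} and was adapted to computation in~\cite{SLK}. We use it in a volume bound of the kind introduced by Wolfowitz~\cite{Wolf}. Our contribution is to obtain both halves of the theorem from one change of measure and one count.

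One more use of the volume bound removes the assumption that the combination is natural. This answers the question in~\cite[Sec.~VII]{SLK} of whether the inner or the outer bound there is loose: the inner bound is always tight. We do not treat the separate result of~\cite{SLK} on broadcast channels.

Section~\ref{sec:problem} describes the ensemble and Section~\ref{sec:main} states the theorem. Sections~\ref{sec:inner} and~\ref{sec:outer} prove its two halves, and Section~\ref{sec:general} treats arbitrary combinations. The auxiliary statements are proved in the appendices.

Our notation follows~\cite{EK,SLK}. Logarithms are to base $q$, arithmetic on codewords is over the finite field $\Fq$, and $\Fq^*=\Fq\setminus\{0\}$. For $j\in\{1,2\}$, the other index is $j^c$. We write w.h.p.\ for ``with probability tending to one as $n\to\infty$.'' For $\eta\in(0,1)$, the typical set $\Tc_\eta(U)$ consists of the sequences $u^n$ in which every symbol $u$ has relative frequency within $\eta p(u)$ of $p(u)$. We use three standard facts; see~\cite[Ch.~2]{EK}.
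\begin{itemize}
\item[(T1)] If $u^n\in\Tc_\eta(U)$, then $(f(u_1),\ldots,f(u_n))\in\Tc_\eta(f(U))$ for every function $f$.
\item[(T2)] If $(u^n,v^n)\in\Tc_\eta(U,V)$, then
\[
q^{-n(1+\eta)H(U|V)}\le\prod_{i=1}^n p(u_i|v_i)\le q^{-n(1-\eta)H(U|V)}.
\]
Hence each $v^n$ is jointly typical with at most $q^{n(1+\eta)H(U|V)}$ sequences $u^n$.
\item[(T3)] By Hoeffding's inequality, $n$ i.i.d.\ copies of $U$ fall outside $\Tc_\eta(U)$ with probability at most $q^{-cn}$ for large $n$, where $c>0$ depends only on $\eta$ and the pmf of $U$.
\end{itemize}

\section{Formal Statement of the Problem}
\label{sec:problem}

We work in the setting of~\cite{SLK}. A discrete memoryless MAC $p(y|x_1,x_2)$ has inputs in $\Fq$ and a finite output alphabet. Sender $j$ has a uniform message $M_j\in\Fq^{nR_j}$, where $R_j\ge0$, and transmits $X_j^n=x_j^n(M_j)$. The two messages and the codebook are mutually independent. For a fixed nonzero $\av=[a_1\;a_2]\in\Fq^2$, the receiver forms an estimate $\hat w^n(Y^n)$ of
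\[
W_\av^n=a_1X_1^n+a_2X_2^n.
\]

Fix an input pmf $p=p(x_1)p(x_2)$ and $\epsilon\in(0,1)$. Single-letter quantities refer to $(X_1,X_2,Y)\sim p(x_1)p(x_2)p(y|x_1,x_2)$, and $W_\bv=b_1X_1+b_2X_2$ for $\bv\in\Fq^2$. The \emph{random homologous codebook} $\Cc_n$ is drawn as follows.
\begin{enumerate}
\item Set the shaping rates $\hat R_j=D(p_{X_j}\|\mathrm{Unif}(\Fq))+\epsilon=1-H(X_j)+\epsilon$, and set $\kappa=\max_j n(R_j+\hat R_j)$.
\item Draw a matrix $G\in\Fq^{\kappa\times n}$ and dithers $D_1^n,D_2^n\in\Fq^n$, independently and uniformly.
\item Give message $m_j$ the candidates
\[
u_j^n(m_j,l_j)=[m_j\;\,l_j\;\,\mathbf 0]\,G+D_j^n,\qquad l_j\in\Fq^{n\hat R_j}.
\]
Draw $L_j(m_j)$ uniformly from the indices whose candidates lie in $\Tc_\epsilon(X_j)$, or from all indices if none does. Set $x_j^n(m_j)=u_j^n(m_j,L_j(m_j))$.
\end{enumerate}
As in~\cite{SLK}, we treat $nR_j$ and $n\hat R_j$ as integers. Rounding them up changes our estimates by bounded factors only.

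The decoder knows all of $\Cc_n=(G,D_1^n,D_2^n,L_1(\cdot),L_2(\cdot))$. Let $P_e^{(n)}(\Cc_n)$ be the probability that the optimal decoder for this codebook misses $W_\av^n$. A rate pair is \emph{achievable for $\epsilon$} if $\E[P_e^{(n)}(\Cc_n)]\to0$ and
\begin{equation}
\label{eq:inj}
H(M_j|X_j^n,\Cc_n)\to0\quad\text{for each $j$ with $a_j\ne0$}.
\end{equation}

Let $\underline{\Rr}(p)$ be the closure of the set of pairs that are achievable for all sufficiently small $\epsilon$. Let $\overline{\Rr}(p)\supseteq\underline{\Rr}(p)$ be the closure of the set of pairs that are achievable along some sequence $\epsilon\to0$. We show that these two sets coincide, and call their common value the \emph{optimal rate region} $\Rr^*(p)$. In~\cite{SLK}, $\Rr^*(p)$ is the closure of the set-theoretic limit of the achievable sets as $\epsilon\to0$, when that limit exists. The two definitions agree in that case.

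\section{Main Result}
\label{sec:main}

The theorem concerns the following combinations.

\begin{definition}
The combination $W_\av$ is \emph{natural} if $H(W_\av|Y)\le H(W_\bv|Y)$ for every nonzero $\bv\in\Fq^2$.
\end{definition}

\begin{theorem}[Sen, Lim, and Kim]
\label{thm:main}
Let $p=p(x_1)p(x_2)$ and let $W_\av$ be natural. Then $\Rr^*(p)$ equals the set $\Rr^{**}(p)$ of rate pairs that satisfy
\begin{subequations}
\begin{align}
R_j&\le I(X_j;Y|X_{j^c}),\label{eq:main1}\\
R_j&\le I(X_1,X_2;Y)-\min\{R_{j^c},I(X_{j^c};W_\av,Y)\}\label{eq:main2}
\end{align}
\end{subequations}
for each $j$ with $a_j\ne0$.
\end{theorem}

The proof uses two regions of Lim et al.~\cite{Lim1,Lim2}. The compute--forward region $\Rcf(p)$ is defined by
\begin{equation}
\label{eq:cf}
R_j\le H(X_j)-H(W_\av|Y)\quad\text{for each $j$ with $a_j\ne0$}.
\end{equation}
The region $\Rl(p)$, in which both messages will be recovered, is defined by
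\begin{subequations}
\label{eq:lmac}
\begin{align}
R_j&\le I(X_j;X_{j^c},Y)\quad\text{for } j=1,2,\label{eq:lmac1}\\
R_1+R_2&\le I(X_1,X_2;Y),\label{eq:lmac2}\\
R_1\le I(X_1;W_\bv,Y)\ \text{ or }\ R_2&\le I(X_2;W_\bv,Y)\quad\text{for each }\bv\in(\Fq^*)^2.\label{eq:lmac3}
\end{align}
\end{subequations}
Since the inputs are independent, the right sides of \eqref{eq:main1} and \eqref{eq:lmac1} are equal. The following relations among the three regions are verified in Appendix~\ref{app:regions}.

\begin{proposition}
\label{prop:regions}
Let $(R_1,R_2)\in\Rr^{**}(p)\setminus\Rcf(p)$. Then $R_{j^c}<I(X_{j^c};W_\av,Y)$ for some $j$ with $a_j\ne0$. If $W_\av$ is natural, then also $(R_1,R_2)\in\Rl(p)$.
\end{proposition}

Theorem~\ref{thm:main} follows from the chain
\[
\Rr^{**}(p)\subseteq\Rcf(p)\cup\Rl(p)\subseteq\underline{\Rr}(p)\subseteq\overline{\Rr}(p)\subseteq\Rr^{**}(p).
\]
The first inclusion is Proposition~\ref{prop:regions}, and it is the only one that needs $W_\av$ to be natural. The second is proved in Section~\ref{sec:inner} and the last in Section~\ref{sec:outer}.

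\section{An Inner Bound}
\label{sec:inner}

We begin with the change of measure and the count, both of which also serve the converse. Let $\P$ denote probability in the actual ensemble. Let $\Q$ be the law under which $G$ is uniform and $(X_1^n,X_2^n,Y^n)$ is \emph{independent of $G$} and i.i.d.\ according to $p(x_1)p(x_2)p(y|x_1,x_2)$.

\begin{lemma}
\label{lem:measure}
For any events $\Ec_n$ determined by $(G,X_1^n,X_2^n,Y^n)$,
\[
\P(\Ec_n)\le q^{4n\epsilon}\,\Q(\Ec_n)+o(1).
\]
\end{lemma}

Appendix~\ref{app:measure} contains the proof.

To apply the lemma, we describe competing codewords without reference to the dithers or the shaping functions. Let $\Sc_j\subseteq\Fq^\kappa$ be the subspace of vectors supported on the first $n(R_j+\hat R_j)$ coordinates. One of $\Sc_1,\Sc_2$ contains the other, and
\begin{equation}
\label{eq:size}
|\Sc_j|\,q^{-n}=q^{n(R_j-H(X_j)+\epsilon)}.
\end{equation}
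Every codeword of sender $j$ is a shift of the transmitted one:
\begin{equation}
\label{eq:shift}
x_j^n(m_j)=X_j^n+s_jG,\qquad s_j=[\,m_j-M_j\;\;\;L_j(m_j)-L_j(M_j)\;\;\;\mathbf 0\,]\in\Sc_j.
\end{equation}
Distinct messages have distinct $s_j$, and $s_j=\mathbf 0$ exactly when $m_j=M_j$.

Given $\delta>0$, fix $\eta\in(0,1)$ with $\eta H(X_1,X_2,Y)\le\delta$. From now on, ``typical'' means $\eta$-typical. Let $c$ be the constant in (T3) for $(X_1,X_2,Y)$, and put $\epsilon_0(\delta)=\frac14\min\{c,\delta,1\}$. If $U$ is a function of $(X_1,X_2,Y)$, then $U^n$ denotes that function applied symbol by symbol to $(X_1^n,X_2^n,Y^n)$.

\begin{lemma}
\label{lem:count}
Let $\epsilon<\epsilon_0(\delta)$ and $j\in\{1,2\}$. Let $U$ and $V$ be functions of $(X_1,X_2,Y)$, with $U$ taking values in $\Fq$. The following hold w.h.p.\ under $\P$.
\begin{itemize}
\item[(a)] The triple $(X_1^n,X_2^n,Y^n)$ is typical.
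\item[(b)] The number of nonzero $s\in\Sc_j$ with $(U^n+sG,V^n)\in\Tc_\eta(U,V)$ is at most
\[
q^{n(R_j-H(X_j)+H(U|V)+3\delta)}.
\]
For $U=X_j$, this bound is $q^{n(R_j-I(X_j;V)+3\delta)}$.
\item[(c)] The number of linearly independent pairs $(s_1,s_2)\in\Sc_1\times\Sc_2$ for which $(X_1^n+s_1G,X_2^n+s_2G,Y^n)$ is typical is at most $q^{n(R_1+R_2-I(X_1,X_2;Y)+3\delta)}$.
\end{itemize}
\end{lemma}

The proof, by Markov's inequality under $\Q$, is in Appendix~\ref{app:count}. The inner bound of Lim et al.\ now follows because a count below one is zero.

\begin{theorem}
\label{thm:inner}
For every nonzero $\av$, we have $\Rcf(p)\cup\Rl(p)\subseteq\underline{\Rr}(p)$.
\end{theorem}

\begin{IEEEproof}
Take a point of $\Rcf(p)$ or $\Rl(p)$, and let $(R_1,R_2)$ be its multiple by a factor in $(0,1)$. It suffices to show that $(R_1,R_2)$ is achievable for all small $\epsilon$. Each inequality in \eqref{eq:cf} or \eqref{eq:lmac} that held before the scaling is now strict, unless its left side is zero. Choose $\delta$ so that these finitely many strict inequalities hold with a margin greater than $3\delta$, and let $\epsilon<\epsilon_0(\delta)$.

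The decoder picks any message pair whose codewords are jointly typical with $Y^n$ and outputs their linear combination. By Lemma~\ref{lem:count}(a), such a pair exists w.h.p. Write its codewords as in \eqref{eq:shift}. The output is correct if $a_1s_1+a_2s_2=\mathbf 0$. Note also that $s_j\ne\mathbf 0$ forces $R_j>0$, so every inequality used below has the stated margin.

Suppose first that the point was in $\Rcf(p)$, and that $s=a_1s_1+a_2s_2\ne\mathbf 0$. Since the two subspaces are nested, $s\in\Sc_j$ for some $j$ with $a_js_j\ne\mathbf 0$. By (T1), $(W_\av^n+sG,Y^n)$ is typical. By \eqref{eq:cf} and Lemma~\ref{lem:count}(b) with $(U,V)=(W_\av,Y)$, w.h.p.\ no such $s$ exists.

Suppose next that the point was in $\Rl(p)$, and that $s_1,s_2$ are not both zero. There are three cases, and each is excluded w.h.p.
\begin{enumerate}
\item Only $s_j$ is nonzero. Then $(X_j^n+s_jG,X_{j^c}^n,Y^n)$ is typical. Use \eqref{eq:lmac1} and Lemma~\ref{lem:count}(b) with $U=X_j$ and $V=(X_{j^c},Y)$.
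\item The vectors $s_1,s_2$ are linearly independent. Use \eqref{eq:lmac2} and Lemma~\ref{lem:count}(c).
\item Both are nonzero and $b_1s_1+b_2s_2=\mathbf 0$ for one of the finitely many $\bv\in(\Fq^*)^2$. The chosen pair then has the same $\bv$-combination as the transmitted pair, so $(X_j^n+s_jG,W_\bv^n,Y^n)$ is typical for both $j$. Use the index $j$ supplied by \eqref{eq:lmac3} and Lemma~\ref{lem:count}(b) with $U=X_j$ and $V=(W_\bv,Y)$.
\end{enumerate}
Thus the error probability tends to zero for both regions.

It remains to check \eqref{eq:inj}, which is trivial if $R_j=0$. If $R_j>0$ and $a_j\ne0$, then \eqref{eq:cf} or \eqref{eq:lmac1} gives $R_j+3\delta<H(X_j)$. Two messages of sender $j$ share a codeword only if $sG=\mathbf 0$ for some nonzero $s\in\Sc_j$. By \eqref{eq:size}, this has probability at most $q^{-2n\delta}$. Hence $H(M_j|X_j^n,\Cc_n)\le nR_jq^{-2n\delta}\to0$.
\end{IEEEproof}

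\section{An Outer Bound}
\label{sec:outer}

The converse does not need the error probability to vanish. Call a rate pair \emph{weakly achievable for $\epsilon$} if \eqref{eq:inj} holds and $\E[P_e^{(n)}(\Cc_n)]$ does not tend to one.

\begin{theorem}
\label{thm:outer}
For every nonzero $\av$, a rate pair that is weakly achievable along some sequence $\epsilon\to0$ lies in $\Rr^{**}(p)$. In particular, $\overline{\Rr}(p)\subseteq\Rr^{**}(p)$.
\end{theorem}

\begin{IEEEproof}
Both constraints come from the following volume bound, which is deduced from Lemma~\ref{lem:count} in Appendix~\ref{app:volume}.

\begin{lemma}
\label{lem:volume}
Let $(R_1,R_2)$ be weakly achievable for some $\epsilon<\epsilon_0(\delta)$. Let $Z$ be a function of $(X_1,X_2)$, and let $\Zc_n$ be a set determined by the codebook such that, w.h.p., $Z^n\in\Zc_n$ and $|\Zc_n|\le q^{n\rho}$. Then, for each $j$ with $a_j\ne0$,
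\begin{equation}
\label{eq:volume}
R_j+\min\{R_{j^c},I(X_{j^c};W_\av,Y)\}\le\rho+I(X_1,X_2;Y|Z)+5\delta.
\end{equation}
\end{lemma}

By hypothesis, the lemma applies for every $\delta>0$. A constant $Z$ with $\rho=0$ gives \eqref{eq:main2}. For \eqref{eq:main1}, consider the minimum in \eqref{eq:volume}. If it equals $I(X_{j^c};W_\av,Y)$, then it is at least $I(X_{j^c};Y)$, and \eqref{eq:main1} follows from \eqref{eq:main2} by the chain rule. If it equals $R_{j^c}$, take $Z=X_{j^c}$, let $\Zc_n$ be the set of codewords of sender $j^c$, and put $\rho=R_{j^c}$. Then \eqref{eq:volume} becomes \eqref{eq:main1} as $\delta\to0$. The last assertion holds because $\Rr^{**}(p)$ is closed.
\end{IEEEproof}

With this, Theorem~\ref{thm:main} is proved.

\section{Optimal Achievable Rates for Arbitrary Linear Combinations}
\label{sec:general}

So far, $Z$ has been a constant or one of the inputs. Taking $Z$ to be a linear combination closes the gap between Theorems~\ref{thm:inner} and~\ref{thm:outer} in general.

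\begin{theorem}
\label{thm:general}
For every $p=p(x_1)p(x_2)$ and every nonzero $\av$,
\[
\Rr^*(p)=\Rcf(p)\cup\Rl(p).
\]
Moreover, for a rate pair outside this region and every sufficiently small $\epsilon$, either \eqref{eq:inj} fails or $\E[P_e^{(n)}(\Cc_n)]\to1$.
\end{theorem}

\begin{IEEEproof}
The union is closed. By Theorem~\ref{thm:inner}, it suffices to show that a pair outside $\Rcf(p)$ that is weakly achievable along a sequence $\epsilon\to0$ lies in $\Rl(p)$. By Theorem~\ref{thm:outer} and the first part of Proposition~\ref{prop:regions}, there is an index $j$ with $a_j\ne0$ for which \eqref{eq:volume} reads
\begin{equation}
\label{eq:both}
R_1+R_2\le\rho+I(X_1,X_2;Y|Z)+5\delta.
\end{equation}
The choices $(Z,\rho)=(X_2,R_2)$, $(X_1,R_1)$, and $(\text{constant},0)$ give \eqref{eq:lmac1} and \eqref{eq:lmac2}.

Now fix $\bv\in(\Fq^*)^2$ and take $Z=W_\bv$. Let $k$ maximize $R_k-H(X_k)$, so that $\Sc_k=\Fq^\kappa$. Let $\Zc_n$ be the set of members of $\Tc_\eta(W_\bv)$ in the coset
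\[
\{b_1D_1^n+b_2D_2^n+sG:s\in\Sc_k\}=\{W_\bv^n+sG:s\in\Sc_k\}.
\]
The left side shows that the codebook determines $\Zc_n$. By Lemma~\ref{lem:count}, with $U=W_\bv$ and constant $V$, w.h.p.\ $W_\bv^n\in\Zc_n$ and
\[
|\Zc_n|\le1+q^{n(R_k-H(X_k)+H(W_\bv)+3\delta)}=1+q^{n(R_k+I(X_{k^c};W_\bv)+3\delta)}.
\]
We may therefore put $\rho=R_k+I(X_{k^c};W_\bv)+4\delta$ in \eqref{eq:both}. Since $(X_{k^c},W_\bv)$ determines $(X_1,X_2)$, we obtain
\[
R_{k^c}\le I(X_{k^c};W_\bv)+I(X_{k^c};Y|W_\bv)+9\delta=I(X_{k^c};W_\bv,Y)+9\delta.
\]
Letting $\delta\to0$ gives \eqref{eq:lmac3}.
\end{IEEEproof}

\begin{remark}
The region can be strictly smaller than $\Rr^{**}(p)$. Let $q=2$, let the inputs be uniform, and take $Y=X_1+X_2$ and $\av=[1\;0]$. Then $(\frac12,\frac12)\in\Rr^{**}(p)$, whereas Theorem~\ref{thm:general} forces $R_1R_2=0$. For coset codes without shaping, this obstruction was noted in~\cite[Example~1]{SK}.
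\end{remark}

\section{Discussion}

The proof uses only one property of the shaping functions, namely that they select a candidate in $\Tc_\epsilon(X_j)$ whenever there is one. Thus the region does not change if the choice among such candidates is optimized, even jointly for the two senders, after $G$ and the dithers are drawn.

The shaping \emph{rates} do matter to the argument. The factor in Lemma~\ref{lem:measure} is harmless because each $\hat R_j$ exceeds $1-H(X_j)$ only by $\epsilon$, as the ensemble of~\cite{SLK} prescribes. The Markov lemma of~\cite{Lim1} allows larger shaping rates, and Lemma~\ref{lem:measure} does not replace it in that range. Finally, our converse, like that of~\cite{SLK}, concerns this ensemble and does not bound the computation capacity region over all codes.

\appendices

\section{Proof of Proposition~\ref{prop:regions}}
\label{app:regions}

If $b_j\ne0$, then $(X_{j^c},W_\bv)$ and $(X_1,X_2)$ determine each other. Hence $H(X_{j^c}|W_\bv,Y)=H(X_1,X_2|Y)-H(W_\bv|Y)$, and by independence of the inputs,
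\begin{equation}
\label{eq:identity}
I(X_{j^c};W_\bv,Y)=I(X_1,X_2;Y)-H(X_j)+H(W_\bv|Y).
\end{equation}
Choose $j$ with $a_j\ne0$ for which \eqref{eq:cf} fails. By \eqref{eq:identity}, $R_j>I(X_1,X_2;Y)-I(X_{j^c};W_\av,Y)$. So \eqref{eq:main2} forces $R_{j^c}<I(X_{j^c};W_\av,Y)$, and it reduces to \eqref{eq:lmac2}.

If $W_\av$ is natural, then \eqref{eq:identity} further gives $R_{j^c}<I(X_{j^c};W_\bv,Y)$ for every $\bv$ with $b_j\ne0$. This yields \eqref{eq:lmac3} and, with $W_\bv=X_j$, the bound \eqref{eq:lmac1} on $R_{j^c}$. The bound \eqref{eq:lmac1} on $R_j$ is \eqref{eq:main1}.

\section{Proof of Lemma~\ref{lem:measure}}
\label{app:measure}

We first show that $X_j^n\in\Tc_\epsilon(X_j)$ w.h.p. Let $N$ be the number of indices $l_j$ with $u_j^n(M_j,l_j)\in\Tc_\epsilon(X_j)$. Because of the dither, each candidate is uniform and independent of $G$. The difference of two candidates is $sG$ for a fixed $s\ne\mathbf 0$, which is uniform. The candidates are thus pairwise independent, and $\mathrm{Var}(N)\le\E N$. By (T2) and (T3) with parameter $\epsilon/2$, and since $H(X_j)\le1$,
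\[
\E N\ge q^{n(\hat R_j-1)}\,|\Tc_{\epsilon/2}(X_j)|\ge(1-o(1))\,q^{n\epsilon/2}.
\]
Chebyshev's inequality gives $\P(N=0)\le1/\E N\to0$.

Now fix $x_j^n\in\Tc_\epsilon(X_j)$ for $j=1,2$. Given $(G,M_1,M_2)$, sender $j$ can transmit $x_j^n$ only if $D_j^n$ takes one of the at most $q^{n\hat R_j}$ values $x_j^n-[M_j\;l_j\;\mathbf 0]G$. The dithers are uniform and independent of each other and of $(G,M_1,M_2)$. Therefore
\[
\P(X_1^n=x_1^n,X_2^n=x_2^n\mid G)\le q^{-n(H(X_1)+H(X_2)-2\epsilon)}\le q^{4n\epsilon}\prod_{i=1}^np(x_{1i})p(x_{2i}),
\]
where the last step uses (T2) and $H(X_j)\le1$. The law of $G$, and the law of $Y^n$ given $(G,X_1^n,X_2^n)$, are the same under $\P$ and $\Q$. Thus $\P\le q^{4n\epsilon}\Q$ at every value of $(G,X_1^n,X_2^n,Y^n)$ in which both inputs are $\epsilon$-typical. The remaining values have total $\P$-probability $o(1)$.

\section{Proof of Lemma~\ref{lem:count}}
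\label{app:count}

All three statements concern only $(G,X_1^n,X_2^n,Y^n)$, and $4\epsilon<\min\{c,\delta\}$. By Lemma~\ref{lem:measure}, it suffices to show that each fails with $\Q$-probability at most $q^{-n\min\{c,\delta\}}$ for large $n$. For (a), this is (T3).

Under $\Q$, for $s\ne\mathbf 0$, the vector $sG$ is uniform on $\Fq^n$ and independent of $(X_1^n,X_2^n,Y^n)$. For linearly independent $s_1,s_2$, the same holds for $(s_1G,s_2G)$ on $\Fq^{2n}$. By (T2), the means of the counts in (b) and (c) are at most
\[
|\Sc_j|\,q^{-n}\,q^{n(H(U|V)+\delta)}\qquad\text{and}\qquad|\Sc_1||\Sc_2|\,q^{-2n}\,q^{n(H(X_1,X_2|Y)+\delta)}.
\]
By \eqref{eq:size} and $2\epsilon<\delta$, each mean is at most $q^{-n\delta}$ times the claimed bound. Markov's inequality finishes the proof.

\section{Proof of Lemma~\ref{lem:volume}}
\label{app:volume}

Call a message of sender $j$ \emph{unambiguous} if no other message of that sender has the same codeword. If $K$ messages have the codeword $X_j^n$, then
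\[
H(M_j|X_j^n,\Cc_n)=\E[\log K]\ge\P(K\ge2)\log2.
\]
By \eqref{eq:inj}, $M_j$ is unambiguous w.h.p.

Given the codebook and its optimal decoder, let $\Lc(y^n)$ be the set of pairs $(m_1,m_2)$ such that $m_j$ is unambiguous, $(x_1^n(m_1),x_2^n(m_2),y^n)$ is typical, and
\[
a_1x_1^n(m_1)+a_2x_2^n(m_2)=\hat w^n(y^n).
\]
Since $a_j\ne0$, a pair in $\Lc(y^n)$ is determined by $m_{j^c}$. If $(M_1,M_2)\in\Lc(Y^n)$, then all pairs in $\Lc(Y^n)$ have the combination $W_\av^n$. By \eqref{eq:shift} and (T1), the other pairs in it then yield distinct nonzero $s\in\Sc_{j^c}$ for which $(X_{j^c}^n+sG,W_\av^n,Y^n)$ is typical. Lemma~\ref{lem:count}(b) bounds the number of such $s$. Accordingly, put
\[
\lambda=\max\{0,\,R_{j^c}-I(X_{j^c};W_\av,Y)\}
\]
and
\[
\Ec=\bigl\{(M_1,M_2)\in\Lc(Y^n),\ \ |\Lc(Y^n)|\le2q^{n(\lambda+3\delta)},\ \ Z^n\in\Zc_n,\ \ |\Zc_n|\le q^{n\rho}\bigr\}.
\]
By Lemma~\ref{lem:count}(a) and (b) and the hypothesis on $\Zc_n$, correct decoding implies $\Ec$ outside an event of probability $o(1)$. Hence $\P(\Ec)$ does not tend to zero.

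Now fix a codebook and count the triples $(m_1,m_2,y^n)$ in $\Ec$. The output $y^n$ is jointly typical with a member of $\Zc_n$, so by (T2) it has at most $q^{n(\rho+H(Y|Z)+\delta)}$ possible values. Each value goes with at most $2q^{n(\lambda+3\delta)}$ message pairs. By (T2) again, each triple has probability at most $q^{-n(R_1+R_2+H(Y|X_1,X_2)-\delta)}$. Multiplying these three bounds and averaging over codebooks, we get
\[
\P(\Ec)\le2q^{n(\rho+I(X_1,X_2;Y|Z)+5\delta-(R_1+R_2-\lambda))}.
\]
The exponent must be nonnegative. Since $R_1+R_2-\lambda$ is the left side of \eqref{eq:volume}, the lemma follows.

\end{document}
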